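\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{bm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathbb{E}_{n}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bh}{\bm{h}}
\newcommand{\br}{\bm{r}}
\newcommand{\bv}{\bm{v}}
\newcommand{\be}{\bm{e}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bbeta}{\bm{\beta}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Fixed effects under misspecification: a short proof]{A short proof of the asymptotic expansion of the fixed effects estimator under misspecification when both $n$ and $T$ are large}
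\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the main theorem of Galvao and Kato (2014), which expands the fixed effects (FE) estimator in a possibly misspecified linear panel data model, with the incidental parameters bias of every order, and derives its normal limit. The assumptions and the remainder rate are unchanged, and the relative growth of $n$ and $T$ is unrestricted. The bias series is exactly the shift that gives the normal equations mean zero. After this shift, the theorem follows from one elementary fourth moment bound, Chebyshev's inequality, and a single central limit theorem covering both rates of convergence. The same argument recovers the results of Galvao and Kato on the clustered covariance matrix estimator and the cross section bootstrap. It also shows that a trimmed bootstrap covariance matrix estimator is consistent, which they left open.
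\end{abstract}

\maketitle

\section{Introduction}

With cross section data, least squares estimates the best linear approximation to the conditional mean whether or not that mean is linear \citep{W80}. The proof of asymptotic normality is brief, because the normal equations evaluated at the population coefficient are an average of independent vectors with mean zero.

With panel data on $n$ individuals and $T$ periods, removing individual means biases the normal equations \citep{N81}. \citet{GK14}, henceforth GK, described the resulting behavior of the fixed effects (FE) estimator under general misspecification. Their main theorem, Proposition 3.1, expresses the incidental parameters bias as an infinite series and gives a linear representation of the estimator net of this series. The rate of convergence is $(nT)^{-1/2}$ or $n^{-1/2}$ according to the degree of misspecification, and $T$ may diverge at any speed.\footnote{Numbered statements of GK refer to the arXiv version.}

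This paper has two aims. The first is to prove that theorem, at full strength, in nearly the way one treats the cross section case. Subtracting the bias series from the pseudo-true parameter gives the exact root of the expected normal equations. At this root, each individual contributes the ideal score plus an error that has mean zero and is of order $T^{-1}$ in $L^{2}$. Averaging over individuals then yields the remainder rate at once, and the series is never matched against a stochastic expansion. Time series dependence enters through one short lemma, proved here from the covariance inequality of \citet{D68}.

The second aim is to carry the argument over to inference. The results of GK on the clustered covariance matrix (CCM) estimator and the cross section bootstrap need no further time series bounds. We also answer the question in their Remark 4.6 on bootstrap covariance matrix estimation.

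The ingredients are not new. Centering least squares at a target that moves with the sample size is the organizing idea of \citet{KBB18}. In panels, the fixed-$T$ probability limit is a standard reference point; see \citet{HN04} and \citet{DJ15}. The counting argument behind our lemma is the one in the proof of Theorem 27.4 of \citet{B95}. Our contribution is to show that these ideas suffice for the whole theorem, including its remainder rate. The closest earlier proof, and the only one we know in this generality, is that of GK; Remark \ref{rem:GK} compares the two.

Section \ref{sec:setting} defines the estimator and its target. Section \ref{sec:asymptotics} states the main result, Section \ref{sec:inference} treats inference, and Section \ref{sec:conclusion} concludes. The proof of the main result occupies Appendix \ref{app:main}, and the proofs for inference are in Appendix \ref{app:inference}.

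{\bf Notation}: A bar denotes an average over $t=1,\dots,T$, and $\En[U]=n^{-1}\sum_{i=1}^{n}U_{i}$ denotes an average over individuals. We write $\bm{z}^{\otimes 2}$ for $\bm{z}\bm{z}'$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\|U\|_{q}=(\E[\|U\|^{q}])^{1/q}$. Constants $C$ do not depend on $n$, $T$ or the individual effects.

{\bf Note on asymptotics}: All limits are as $n\to\infty$ along an arbitrary sequence $T=T_{n}\to\infty$. Dependence on $T$ is often suppressed.

\section{Fixed effects estimator and pseudo-true parameter}
\label{sec:setting}

We observe a scalar $y_{it}$ and a $p$-vector $\bx_{it}$ for $i\le n$ and $t\le T$. Each individual also has an unobserved effect $c_{i}$. No form is imposed on $\E[y_{it}\mid\bx_{it},c_{i}]$. Put
\begin{align*}
Q_{i}&=\frac{1}{T}\sum_{t=1}^{T}(\bx_{it}-\bar{\bx}_{i})^{\otimes 2},\qquad \hat{A}=\En[Q],\\
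\bpsi_{i}(\bbeta)&=\frac{1}{T}\sum_{t=1}^{T}(\bx_{it}-\bar{\bx}_{i})\{y_{it}-\bar{y}_{i}-(\bx_{it}-\bar{\bx}_{i})'\bbeta\}.
\end{align*}
The FE estimator $\hat{\bbeta}$ solves $\En[\bpsi(\bbeta)]=\bm{0}$; it may be defined arbitrarily when $\hat{A}$ is singular. Since $\bpsi_{i}$ is affine, for nonsingular $\hat{A}$ we have
\begin{equation}
\hat{A}(\hat{\bbeta}-\bbeta)=\En[\bpsi(\bbeta)]\quad\text{for every }\bbeta\in\mathbb{R}^{p}. \label{normal}
\end{equation}

Let $\tilde{y}_{it}=y_{it}-\E[y_{it}\mid c_{i}]$ and $\tilde{\bx}_{it}=\bx_{it}-\E[\bx_{it}\mid c_{i}]$. Under the conditions of the next section, define
\begin{equation*}
A=\E[\tilde{\bx}_{it}^{\otimes 2}],\qquad \bbeta_{0}=A^{-1}\E[\tilde{\bx}_{it}\tilde{y}_{it}],\qquad \epsilon_{it}=\tilde{y}_{it}-\tilde{\bx}_{it}'\bbeta_{0}.
\end{equation*}
GK interpret the pseudo-true parameter $\bbeta_{0}$ as the slope of the best approximation to the conditional mean by functions $g(c_{i})+\bx_{it}'\bbeta$. By construction, $\E[\epsilon_{it}\mid c_{i}]=0$ and $\E[\tilde{\bx}_{it}\epsilon_{it}]=\bm{0}$, although $\bmu_{i}=\E[\tilde{\bx}_{it}\epsilon_{it}\mid c_{i}]$ need not vanish.

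Substituting $y_{it}-\bar{y}_{i}=(\bx_{it}-\bar{\bx}_{i})'\bbeta_{0}+\epsilon_{it}-\bar{\epsilon}_{i}$ and $\bx_{it}-\bar{\bx}_{i}=\tilde{\bx}_{it}-\bar{\tilde{\bx}}_{i}$ gives
\begin{equation}
\bpsi_{i}(\bbeta)=\bs_{i}-\bh_{i}-Q_{i}(\bbeta-\bbeta_{0}),\qquad \bs_{i}=\frac{1}{T}\sum_{t=1}^{T}\tilde{\bx}_{it}\epsilon_{it},\quad \bh_{i}=\bar{\tilde{\bx}}_{i}\bar{\epsilon}_{i}. \label{score}
\end{equation}
Here $\bs_{i}$ is the ideal score, and $\bh_{i}$ is the price of estimating the individual means.

\section{Asymptotic properties of fixed effects estimator}
\label{sec:asymptotics}

We work under the conditions of GK.

\begin{description}
\item[(A1)] The effects $c_{i}$ take values in a Polish space, and the sequences $(c_{i},y_{i1},\bx_{i1},y_{i2},\bx_{i2},\dots)$ are i.i.d.\ over $i$. Given $c_{i}$, the process $(y_{it},\bx_{it})_{t\ge1}$ is stationary, and its $\alpha$-mixing coefficients are a.s.\ bounded by constants $\alpha(k)$ such that $\sum_{k\ge1}k\,\alpha(k)^{\delta/(8+\delta)}<\infty$ for some $\delta>0$.
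\item[(A2)] The conditional means of $y_{it}$ and $\bx_{it}$ given $c_{i}$ exist. For the same $\delta$, both $\E[|\tilde{y}_{it}|^{8+\delta}\mid c_{i}]$ and $\E[\|\tilde{\bx}_{it}\|^{8+\delta}\mid c_{i}]$ are a.s.\ bounded by a constant.
\item[(A3)] $A$ is nonsingular.
\end{description}

Define
\begin{equation*}
B_{T}=T\,\E[\bar{\tilde{\bx}}_{1}\bar{\epsilon}_{1}],\qquad D_{T}=T\,\E[\bar{\tilde{\bx}}_{1}^{\otimes 2}],\qquad \Sigma_{nT}=\E[(\En[\bs])^{\otimes 2}].
\end{equation*}
Collecting terms by lag writes $B_{T}$ and $D_{T}$ as sums of covariances with weights $1-|k|/T$, which is the form used by GK. Further, let
\begin{equation*}
d_{nT}=
\begin{cases}
nT & \text{if $\bmu_{1}=\bm{0}$ a.s.},\\
n & \text{otherwise},
\end{cases}
\qquad \rho_{nT}=\max\{d_{nT}^{-1/2},T^{-1}\}.
\end{equation*}

\begin{proposition}[GK, Proposition 3.1]
\label{prop:main}
Assume (A1)--(A3). The series
\begin{equation*}
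\bb_{T}=A^{-1}\Big\{\sum_{m=0}^{\infty}T^{-m-1}(D_{T}A^{-1})^{m}\Big\}B_{T}
\end{equation*}
converges for all large $T$, and
\begin{equation}
\hat{\bbeta}-\bbeta_{0}+\bb_{T}=A^{-1}\Big(\frac{1}{nT}\sum_{i=1}^{n}\sum_{t=1}^{T}\tilde{\bx}_{it}\epsilon_{it}\Big)+O_{\Pr}(n^{-1/2}\rho_{nT}). \label{expansion}
\end{equation}
Moreover, $\Sigma=\lim_{n\to\infty}d_{nT}\Sigma_{nT}$ exists, and
\begin{equation*}
\sqrt{d_{nT}}\,(\hat{\bbeta}-\bbeta_{0}+\bb_{T})\stackrel{d}{\to}N(\bm{0},A^{-1}\Sigma A^{-1}).
\end{equation*}
\end{proposition}

The matrix $\Sigma$ may be singular. The proof rests on the fact that the series is geometric and solves $\E[Q_{1}]\bb_{T}=\E[\bh_{1}]$. By (\ref{score}), this says that $\bbeta_{0}-\bb_{T}$ is the root of $\E[\bpsi_{1}(\bbeta)]=\bm{0}$. We therefore use (\ref{normal}) at that point rather than at $\bbeta_{0}$.

\begin{remark}[Relation with GK]
\label{rem:GK}
GK use (\ref{normal}) at $\bbeta_{0}$, where the right side is biased. They must then compute $\hat{A}^{-1}$ to every order in $T^{-1}$, up to an error $O_{\Pr}(n^{-1/2})$. To do so they split $\hat{A}$ into three centered averages, bound each, and expand the inverse twice. They obtain higher moments from Theorem 3 of \citet{Y80}, and they prove a separate central limit theorem for each value of $d_{nT}$.

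Here the right side is centered, so the crude bound $\hat{A}-A=O_{\Pr}(n^{-1/2}+T^{-1})$ is enough, and both the splitting and the expansion disappear. Yokoyama's theorem is not used: only fourth moments are needed, and under (A1) these are bounded by a direct count. One rescaling covers both values of $d_{nT}$.
\end{remark}

\begin{remark}[Relation with \citet{HL19}]
Hansen and Lee also treat each cluster as one observation, and they cover a range of convergence rates with one theorem. Because they allow arbitrary dependence within clusters, they restrict cluster sizes. In a balanced panel, their Assumption 2 requires $T/n\to0$. Their central limit theorem therefore does not give Proposition \ref{prop:main}, and it is not used below.
\end{remark}

\section{Inference}
\label{sec:inference}

Nothing in this section is needed for Proposition \ref{prop:main}. We include it to show that the shorter argument loses none of the consequences for the CCM estimator and the bootstrap.

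\subsection{Clustered covariance matrix estimator}

Given a preliminary estimator $\tilde{\bbeta}$, the estimator of $\Sigma_{nT}$ due to \citet{A87} is $\hat{\Sigma}_{nT}=n^{-1}\En[\bpsi(\tilde{\bbeta})^{\otimes 2}]$.

\begin{proposition}[GK, Proposition 4.1]
\label{prop:ccm}
Assume (A1)--(A3), and let $\tilde{\bbeta}-\bbeta_{0}=O_{\Pr}(\rho_{nT})$. Then
\begin{equation*}
\hat{\Sigma}_{nT}-\Sigma_{nT}=O_{\Pr}(n^{-1/2}d_{nT}^{-1/2}\rho_{nT})=o_{\Pr}(d_{nT}^{-1}).
\end{equation*}
\end{proposition}

\subsection{Cross section bootstrap}

This bootstrap resamples individuals with replacement \citep{K08}. Let $(w_{n1},\dots,w_{nn})$ be multinomial with $n$ trials and equal probabilities, independent of the data and the effects. Put $\En^{*}[U]=n^{-1}\sum_{i}w_{ni}U_{i}$. Replacing $\En$ by $\En^{*}$ in the definitions of $\hat{A}$ and $\hat{\bbeta}$ gives $\hat{A}^{*}$ and $\hat{\bbeta}^{*}$. We write $\Pr_{W}$ and $\E_{W}$ for probability and expectation over the weights alone.

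Stochastic orders refer to the joint law of the data and the weights. They are equivalent to the conditional orders ``in probability'' used by GK, since for any event $F$ and any $\eta>0$,
\begin{equation*}
\eta\,\Pr\{\Pr_{W}(F)>\eta\}\le\Pr(F)\le\eta+\Pr\{\Pr_{W}(F)>\eta\};
\end{equation*}
compare Lemma 3 of \citet{CH10}.

\begin{proposition}[GK, Propositions 4.2 and A.1]
\label{prop:boot}
Assume (A1)--(A3). Then
\begin{equation}
\hat{\bbeta}^{*}-\hat{\bbeta}=A^{-1}\frac{1}{n}\sum_{i=1}^{n}(w_{ni}-1)\bs_{i}+O_{\Pr}(n^{-1/2}\rho_{nT}). \label{bootexp}
\end{equation}
If $\Sigma$ is nonsingular, then, with coordinatewise inequalities,
\begin{equation}
\sup_{\bm{z}\in\mathbb{R}^{p}}\big|\Pr_{W}\{\sqrt{d_{nT}}(\hat{\bbeta}^{*}-\hat{\bbeta})\le\bm{z}\}-\Pr\{N(\bm{0},A^{-1}\Sigma A^{-1})\le\bm{z}\}\big|\stackrel{\Pr}{\to}0. \label{bootlaw}
\end{equation}
Finally, for any $\Sigma$, the conclusion of Proposition \ref{prop:ccm} holds for the matrix $n^{-1}\En^{*}[\bpsi(\tilde{\bbeta}^{*})^{\otimes 2}]$ whenever $\tilde{\bbeta}^{*}-\bbeta_{0}=O_{\Pr}(\rho_{nT})$.
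\end{proposition}

Convergence of the bootstrap law does not by itself justify bootstrap standard errors. In linear regression, \citet{GW05} justified them by trimming draws with a nearly singular design. GK asked whether this works for the FE estimator, noting that a mere bound on $(\hat{A}^{*})^{-1}$ leaves the bias in their expansion. That obstacle is absent when the normal equations are centered first. Fix $0<\kappa<\lambda_{\min}(A)$. Let $\check{\bbeta}^{*}=\hat{\bbeta}^{*}$ if $\lambda_{\min}(\hat{A}^{*})\ge\kappa$, and let $\check{\bbeta}^{*}=\hat{\bbeta}$ otherwise.

\begin{proposition}
\label{prop:var}
Assume (A1)--(A3). Then
\begin{equation*}
d_{nT}\,\E_{W}[(\check{\bbeta}^{*}-\hat{\bbeta})^{\otimes 2}]\stackrel{\Pr}{\to}A^{-1}\Sigma A^{-1}.
\end{equation*}
The same holds with $\E_{W}[\check{\bbeta}^{*}]$ in place of $\hat{\bbeta}$ on the left side.
\end{proposition}

\section{Concluding remarks}
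\label{sec:conclusion}

We have proved the expansion and limit theorem of GK under their own conditions. Once the FE estimator is centered at the root of the expected normal equations, the problem concerns i.i.d.\ averages over individuals, and the time dimension only determines the size of the summands. The same view handles clustered and bootstrap inference, including trimmed bootstrap standard errors, without any growth condition on $T$.

\appendix

\section{Proofs for Section \ref{sec:asymptotics}}
\label{app:main}

\subsection{Two classical results and a moment bound}

We quote only the following two theorems.

\begin{theorem}[\citealp{D68}]
\label{thm:cov}
Let $U,V$ be real random variables such that $|\Pr(F\cap G)-\Pr(F)\Pr(G)|\le\alpha$ for all $F\in\sigma(U)$ and $G\in\sigma(V)$. If $U\in L^{a}$ and $V\in L^{b}$, where $a,b>1$ and $1/a+1/b<1$, then
\begin{equation*}
|\Cov(U,V)|\le12\,\alpha^{1-1/a-1/b}\|U\|_{a}\|V\|_{b}.
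\end{equation*}
\end{theorem}

\begin{theorem}[Lyapunov]
\label{thm:clt}
For each $n$, let $\bv_{1},\dots,\bv_{n}$ be i.i.d.\ vectors with mean zero, whose law may depend on $n$. If $\E[\bv_{1}^{\otimes 2}]\to\Sigma$ and $\E[\|\bv_{1}\|^{4}]=o(n)$, then $n^{-1/2}\sum_{i}\bv_{i}\stackrel{d}{\to}N(\bm{0},\Sigma)$.\footnote{Apply Theorem 27.3 of \citet{B95} to each linear combination, or Chebyshev's inequality if its limiting variance is zero.}
\end{theorem}

Put $q=4+\delta/2$, $\theta(0)=1$, and $\theta(k)=\alpha(k)^{1-4/q}$ for $k\ge1$. Since $1-4/q=\delta/(8+\delta)$, condition (A1) gives $\sum_{k\ge0}(2k+1)\theta(k)<\infty$.

\begin{lemma}
\label{lem:mix}
Assume (A1). Let $\bxi_{t}=f(c_{1},y_{1t},\bx_{1t})$ be a random vector with $\E[\bxi_{t}\mid c_{1}]=\bm{0}$ and $\E[\|\bxi_{t}\|^{q}\mid c_{1}]\le C$ a.s. Then $T\,\E[\bar{\bxi}^{\otimes 2}]$ converges, and $\|\bar{\bxi}\|_{4}=O(T^{-1/2})$.
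\end{lemma}

\begin{proof}
Let $U$ be a coordinate of $\bxi_{t}$. Let $V$ be a product of one or three coordinates of the process, with dates all $\ge t+k$ or all $\le t-k$. Given $c_{1}$, the variable $U$ is centered and bounded in $L^{q}$, and $V$ is bounded in $L^{q/3}$ by H\"older's inequality. Apply Theorem \ref{thm:cov} conditionally on $c_{1}$ (or H\"older's inequality if $k=0$), and take expectations:
\begin{equation}
|\E[UV]|\le C\theta(k). \label{peel}
\end{equation}
With one factor in $V$, this shows that the autocovariance matrices $\Gamma_{k}$ of $\bxi_{t}$ are absolutely summable. Hence $T\,\E[\bar{\bxi}^{\otimes 2}]=\sum_{|k|<T}(1-|k|/T)\Gamma_{k}$ converges.

For the second claim we may take $\xi_{t}$ scalar. Given dates $t_{1}\le t_{2}\le t_{3}\le t_{4}$, put $j=t_{2}-t_{1}$ and $k=t_{4}-t_{3}$. Use (\ref{peel}) with $U=\xi_{t_{1}}$ if $j\ge k$, and with $U=\xi_{t_{4}}$ otherwise. This gives $|\E[\xi_{t_{1}}\xi_{t_{2}}\xi_{t_{3}}\xi_{t_{4}}]|\le C\theta(\max\{j,k\})$. The dates are determined by $(t_{2},t_{3},j,k)$, so
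\begin{equation*}
\E[(T\bar{\xi})^{4}]\le 4!\,CT^{2}\sum_{j,k\ge0}\theta(\max\{j,k\})=4!\,CT^{2}\sum_{m\ge0}(2m+1)\theta(m)=O(T^{2}). \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Write $\tau=d_{nT}/n$, so that $\tau=T$ if $\bmu_{1}=\bm{0}$ a.s.\ and $\tau=1$ otherwise.

{\bf Step 1}: (one individual) By (A2) and the Cauchy--Schwarz inequality, $\bmu_{1}$ is bounded and Lemma \ref{lem:mix} applies to $\tilde{\bx}_{1t}$, $\epsilon_{1t}$ and $\tilde{\bx}_{1t}\epsilon_{1t}-\bmu_{1}$. Thus $\bar{\tilde{\bx}}_{1}$, $\bar{\epsilon}_{1}$ and $\bs_{1}-\bmu_{1}$ are $O(T^{-1/2})$ in $L^{4}$, and $B_{T},D_{T}$ are $O(1)$. The matrix $Q_{1}=T^{-1}\sum_{t}\tilde{\bx}_{1t}^{\otimes 2}-\bar{\tilde{\bx}}_{1}^{\otimes 2}$ is positive semidefinite, so $\|Q_{1}\|\le\tr Q_{1}\le T^{-1}\sum_{t}\|\tilde{\bx}_{1t}\|^{2}$. Consequently,
\begin{equation}
\begin{aligned}
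\E[\bs_{1}]&=\bm{0}, & \E[\bh_{1}]&=T^{-1}B_{T}, & \E[Q_{1}]&=A-T^{-1}D_{T},\\
\|\bs_{1}\|_{4}&=O(\tau^{-1/2}),\quad & \|\bh_{1}\|_{2}&=O(T^{-1}),\quad & \|Q_{1}\|_{2}&=O(1).
\end{aligned}
\label{moments}
\end{equation}

{\bf Step 2}: (expansion) For large $T$, the geometric series defining $\bb_{T}$ converges, with sum $(A-T^{-1}D_{T})^{-1}T^{-1}B_{T}=\E[Q_{1}]^{-1}\E[\bh_{1}]=O(T^{-1})$. Hence $\br_{i}=Q_{i}\bb_{T}-\bh_{i}$ has mean zero, and $\|\br_{1}\|_{2}=O(T^{-1})$. For i.i.d.\ $U_{i}$ we have
\begin{equation}
\|\En[U]-\E[U_{1}]\|_{2}\le Cn^{-1/2}\|U_{1}\|_{2}, \label{cheb}
\end{equation}
so Chebyshev's inequality gives
\begin{equation*}
\En[\bs]=O_{\Pr}(d_{nT}^{-1/2}),\quad \En[\br]=O_{\Pr}(n^{-1/2}T^{-1}),\quad \hat{A}-A=O_{\Pr}(n^{-1/2}+T^{-1}).
\end{equation*}
In particular, $\hat{A}$ is nonsingular with probability tending to one, and $\hat{A}^{-1}=O_{\Pr}(1)$. At $\bbeta=\bbeta_{0}-\bb_{T}$, equations (\ref{normal}) and (\ref{score}) read
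\begin{equation*}
\hat{A}(\hat{\bbeta}-\bbeta_{0}+\bb_{T})=\En[\bs]+\En[\br].
\end{equation*}
Therefore
\begin{align*}
\hat{\bbeta}-\bbeta_{0}+\bb_{T}-A^{-1}\En[\bs]&=\hat{A}^{-1}\big\{(A-\hat{A})A^{-1}\En[\bs]+\En[\br]\big\}\\
&=O_{\Pr}\big\{(n^{-1/2}+T^{-1})d_{nT}^{-1/2}+n^{-1/2}T^{-1}\big\}.
\end{align*}
Since $d_{nT}\ge n$, this is (\ref{expansion}).

{\bf Step 3}: (normal limit) The vectors $\bv_{i}=\sqrt{\tau}\,\bs_{i}$ are i.i.d., centered and bounded in $L^{4}$, with covariance matrix $d_{nT}\Sigma_{nT}$. This matrix converges: by Lemma \ref{lem:mix} if $\bmu_{1}=\bm{0}$ a.s., and otherwise because $\bv_{1}=\bs_{1}\to\bmu_{1}$ in $L^{4}$. Theorem \ref{thm:clt} gives
\begin{equation*}
\sqrt{d_{nT}}\,\En[\bs]=n^{-1/2}\sum_{i=1}^{n}\bv_{i}\stackrel{d}{\to}N(\bm{0},\Sigma).
\end{equation*}
The remainder in (\ref{expansion}), multiplied by $\sqrt{d_{nT}}$, is of order
\begin{equation}
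\sqrt{\tau}\,\rho_{nT}\le\max\{n^{-1/2},T^{-1/2}\}\to0. \label{small}
\end{equation}
Slutsky's lemma completes the proof. \qed

\section{Proofs for Section \ref{sec:inference}}
\label{app:inference}

We keep the notation $\tau$ and $\bv_{i}$.

\subsection{Proof of Proposition \ref{prop:ccm}}

By (\ref{score}), $\bpsi_{i}(\tilde{\bbeta})=\bs_{i}-\be_{i}$, where $\be_{i}=\bh_{i}+Q_{i}(\tilde{\bbeta}-\bbeta_{0})$. Markov's inequality and (\ref{moments}) give $\En[\|\bs\|^{2}]=O_{\Pr}(\tau^{-1})$ and
\begin{equation}
\En[\|\be\|^{2}]\le2\En[\|\bh\|^{2}]+2\|\tilde{\bbeta}-\bbeta_{0}\|^{2}\,\En[\|Q\|^{2}]=O_{\Pr}(\rho_{nT}^{2}). \label{ebound}
\end{equation}
Use the Cauchy--Schwarz inequality for the first term below and (\ref{cheb}) for the second:
\begin{align*}
n(\hat{\Sigma}_{nT}-\Sigma_{nT})&=\En[(\bs-\be)^{\otimes 2}-\bs^{\otimes 2}]+\big(\En[\bs^{\otimes 2}]-\E[\bs_{1}^{\otimes 2}]\big)\\
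&=O_{\Pr}(\tau^{-1/2}\rho_{nT}+\rho_{nT}^{2})+O_{\Pr}(n^{-1/2}\tau^{-1}).
\end{align*}
Since $(n\tau)^{-1/2}\le\rho_{nT}\le\tau^{-1/2}$, the sum is $O_{\Pr}(\tau^{-1/2}\rho_{nT})$. Divide by $n$ and use (\ref{small}). \qed

\subsection{Proof of Proposition \ref{prop:boot}}

The weights are nonnegative and sum to $n$, with $\E[w_{ni}]=1$ and $\E[w_{ni}^{2}]\le2$. For i.i.d.\ $U_{i}$ independent of the weights,
\begin{equation*}
\En^{*}[U]-\E[U_{1}]=\frac{1}{n}\sum_{i=1}^{n}w_{ni}(U_{i}-\E[U_{1}])
\end{equation*}
is a sum of centered, orthogonal terms. Thus $\En^{*}[U]$ is unbiased and satisfies (\ref{cheb}). Step 2 of Appendix \ref{app:main} and the proof of Proposition \ref{prop:ccm} therefore apply unchanged to $\En^{*}$. The latter gives the last assertion. The former gives $\hat{A}^{*}\stackrel{\Pr}{\to}A$ and
\begin{equation*}
\hat{\bbeta}^{*}-\bbeta_{0}+\bb_{T}=A^{-1}\En^{*}[\bs]+O_{\Pr}(n^{-1/2}\rho_{nT}).
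\end{equation*}
Subtracting (\ref{expansion}) proves (\ref{bootexp}).

By (\ref{small}), $\sqrt{d_{nT}}(\hat{\bbeta}^{*}-\hat{\bbeta})=A^{-1}Z+R$, where $Z=\sqrt{d_{nT}}(\En^{*}-\En)[\bs]$ and $R=o_{\Pr}(1)$. Under $\Pr_{W}$, the vector $\sqrt{n}Z$ is distributed as a sum of $n$ independent uniform draws from the points $\bv_{i}-\En[\bv]$. By (\ref{cheb}) and Markov's inequality, the covariance matrix and fourth moment of one draw satisfy
\begin{equation}
\En[\bv^{\otimes 2}]-(\En[\bv])^{\otimes 2}\stackrel{\Pr}{\to}\Sigma,\qquad M_{n}:=\En\big[\|\bv-\En[\bv]\|^{4}\big]=O_{\Pr}(1). \label{draw}
\end{equation}
Every subsequence thus has a further subsequence along which, almost surely, this covariance matrix tends to $\Sigma$, $M_{n}/n\to0$, and $\E_{W}[\min\{1,\|R\|\}]\to0$. Along it, Theorem \ref{thm:clt} and Slutsky's lemma give conditional convergence of $A^{-1}Z+R$ to $N(\bm{0},A^{-1}\Sigma A^{-1})$. If $\Sigma$ is nonsingular, the limiting distribution function is continuous, so the convergence of distribution functions is uniform. This proves (\ref{bootlaw}). \qed

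\subsection{Proof of Proposition \ref{prop:var}}

Work on the event that $\hat{A}$ is nonsingular, whose probability tends to one. Let $G=(\hat{A}^{*})^{-1}$ if $\lambda_{\min}(\hat{A}^{*})\ge\kappa$, and let $G=0$ otherwise. Take $\be_{i}$ as above with $\tilde{\bbeta}=\hat{\bbeta}$; Proposition \ref{prop:main} shows that (\ref{ebound}) applies. The weighted version of (\ref{normal}) at $\bbeta=\hat{\bbeta}$, together with $\En[\bpsi(\hat{\bbeta})]=\bm{0}$, gives
\begin{equation*}
\sqrt{d_{nT}}(\check{\bbeta}^{*}-\hat{\bbeta})=G(Z-Y),\qquad Y=\sqrt{d_{nT}}(\En^{*}-\En)[\be].
\end{equation*}
By (\ref{ebound}) and (\ref{small}), $\E_{W}[\|Y\|^{2}]\le\tau\En[\|\be\|^{2}]=o_{\Pr}(1)$. Expanding the fourth power of a sum of independent centered vectors gives $\E_{W}[\|Z\|^{4}]\le3M_{n}=O_{\Pr}(1)$. The matrix $G$ is bounded by a constant and tends to $A^{-1}$ in probability, so $\E_{W}[\|G-A^{-1}\|^{4}]=o_{\Pr}(1)$. Hence
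\begin{align*}
&\E_{W}[\|G(Z-Y)-A^{-1}Z\|^{2}]\\
&\qquad\le2\big(\E_{W}[\|G-A^{-1}\|^{4}]\,\E_{W}[\|Z\|^{4}]\big)^{1/2}+C\,\E_{W}[\|Y\|^{2}]=o_{\Pr}(1).
\end{align*}
Finally, $\E_{W}[Z]=\bm{0}$, and $\E_{W}[Z^{\otimes 2}]\stackrel{\Pr}{\to}\Sigma$ by (\ref{draw}). Both assertions follow. \qed

\begin{thebibliography}{99}

\bibitem[Arellano(1987)]{A87}
Arellano, M. (1987). Computing robust standard errors for within-groups estimators. \emph{Oxford Bulletin of Economics and Statistics} \textbf{49}, 431--434.

\bibitem[Billingsley(1995)]{B95}
Billingsley, P. (1995). \emph{Probability and Measure}, 3rd ed. Wiley.

\bibitem[Cheng and Huang(2010)]{CH10}
Cheng, G. and Huang, J.Z. (2010). Bootstrap consistency for general semiparametric $M$-estimation. \emph{Annals of Statistics} \textbf{38}, 2884--2915.

\bibitem[Davydov(1968)]{D68}
Davydov, Yu.A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory of Probability and Its Applications} \textbf{13}, 691--696.

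\bibitem[Dhaene and Jochmans(2015)]{DJ15}
Dhaene, G. and Jochmans, K. (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Review of Economic Studies} \textbf{82}, 991--1030.

\bibitem[Galvao and Kato(2014)]{GK14}
Galvao, A.F. and Kato, K. (2014). Estimation and inference for linear panel data models under misspecification when both $n$ and $T$ are large. \emph{Journal of Business \& Economic Statistics} \textbf{32}, 285--309. arXiv:1403.2085.

\bibitem[Gon\c{c}alves and White(2005)]{GW05}
Gon\c{c}alves, S. and White, H. (2005). Bootstrap standard error estimates for linear regression. \emph{Journal of the American Statistical Association} \textbf{100}, 970--979.

\bibitem[Hahn and Newey(2004)]{HN04}
Hahn, J. and Newey, W. (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} \textbf{72}, 1295--1319.

\bibitem[Hansen and Lee(2019)]{HL19}
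Hansen, B.E. and Lee, S. (2019). Asymptotic theory for clustered samples. \emph{Journal of Econometrics} \textbf{210}, 268--290. arXiv:1902.01497.

\bibitem[Kapetanios(2008)]{K08}
Kapetanios, G. (2008). A bootstrap procedure for panel data sets with many cross-sectional units. \emph{Econometrics Journal} \textbf{11}, 377--395.

\bibitem[Kuchibhotla et al.(2018)]{KBB18}
Kuchibhotla, A.K., Brown, L.D. and Buja, A. (2018). Model-free study of ordinary least squares linear regression. arXiv:1809.10538.

\bibitem[Nickell(1981)]{N81}
Nickell, S. (1981). Biases in dynamic models with fixed effects. \emph{Econometrica} \textbf{49}, 1417--1426.

\bibitem[White(1980)]{W80}
White, H. (1980). Using least squares to approximate unknown regression functions. \emph{International Economic Review} \textbf{21}, 149--170.

\bibitem[Yokoyama(1980)]{Y80}
Yokoyama, R. (1980). Moment bounds for stationary mixing sequences. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} \textbf{52}, 45--57.

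\end{thebibliography}

\end{document}
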